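\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\N}{\mathrm N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}

\title{The support problem with unbounded error terms\\ for products of abelian varieties and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider rational points $P$ and $Q$ on a product of an abelian variety and a torus over a number field, and assume that no endomorphism maps $P$ to a non-zero multiple of $Q$. For every $m$ we find a prime $\p$, of norm polynomial in $m$, such that $m$ divides the order of $(Q\bmod\p)$, while the order of $(P\bmod\p)$ is a constant times a product of boundedly many large primes not dividing $m$. It follows that Perucca's $\ell$-adic and radical support theorems survive error terms of the largest possible order of magnitude, and that it is enough to compare the \emph{numbers} of prime factors of the two orders. We also bound, in terms of the heights of the points, the primes that have to be tested. The analytic input is the recent zero-free half-plane for Hecke $L$-functions over all number fields.
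\end{abstract}

\section{Introduction}

Throughout, $K$ is a number field and $G=A\times T$ has dimension $g\geq1$, where $A$ is an abelian variety and $T$ is a torus over $K$. For $R\in G(K)$ we write $\ord_\p R$ for the order of $(R\bmod\p)$. It is defined for almost all (that is, all but finitely many) primes $\p$ of $K$.

Say that $Q$ \emph{depends on} $P$ if $\phi(P)=cQ$ for some $\phi\in\End_KG$ and some integer $c\neq0$. In that case $\ord_\p Q$ divides $c\cdot\ord_\p P$ for almost all $\p$. The support problem, which goes back to Erd\H os, asks how much information on the orders is needed to recognize dependence.

Corrales-Rodrig\'a\~nez and Schoof \cite{CS} treated $\mathbb G_m$ and elliptic curves, and Larsen \cite{Larsen} treated abelian varieties, assuming that $\ord_\p Q$ divides $\ord_\p P$. Perucca \cite[Main Theorem]{Two} proved that $Q$ depends on $P$ as soon as one of the following holds for almost all $\p$:

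\begin{description}
\item[(LSP)] $v_\ell(\ord_\p Q)\leq v_\ell(\ord_\p P)$, where $\ell$ is a fixed prime number.
\item[(RSP)] Every $\ell\in S$ dividing $\ord_\p Q$ divides $\ord_\p P$, where $S$ is a fixed infinite set of prime numbers.
\end{description}

A bounded error is allowed in (LSP) \cite[Section 4]{Two}, and a set of primes of density one suffices \cite{DP}. We know of no version allowing an unbounded error. For $\varepsilon>0$ we consider the following conditions on $\p$, where $\omega$ counts distinct prime factors:

\begin{description}
\item[(LSP$_\varepsilon$)] $v_\ell(\ord_\p Q)\leq v_\ell(\ord_\p P)+\varepsilon\log\N\p/\log\ell$, where $\ell$ is fixed.
\item[(RSP$_\varepsilon$)] Every $\ell\in S$ with $\ell>\N\p^{\varepsilon}$ dividing $\ord_\p Q$ divides $\ord_\p P$, where $S$ is fixed and infinite.
\item[(CSP$_\varepsilon$)] $\omega(\ord_\p Q)\leq\omega(\ord_\p P)+\varepsilon\log\N\p/\log\log\N\p$.
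\end{description}

The last one, the \emph{counting} condition, does not ask the two orders to have any prime in common.

Let $G_R$ be the Zariski closure of $\Z R$, and let $n_R$ be the number of its connected components. Fix an absolute constant $\theta\in[1/2,1)$ such that no Hecke $L$-function of finite order, over any number field, vanishes for $\operatorname{Re}s>\theta$. Its existence is a theorem of Liu \cite{Liu}, which extends work of OpenAI \cite{QRH,Artin}.

\begin{main*}
Put $a=224g^2/(1-\theta)$. There are $\delta,\kappa>0$, depending only on $G$ and $K$, such that for all $P,Q\in G(K)$ exactly one of the following holds.
\begin{enumerate}
\item[(A)] $Q$ depends on $P$.
\item[(B)] There is $C>1$ such that, for every integer $m\geq1$ and every $x\geq Cm^a$, at least $x/(Cm^a(\log x)^\kappa)$ primes $\p$ with $x\leq\N\p\leq2x$ have these properties: $m$ divides $\ord_\p Q$, and $(\ord_\p P)/n_P$ is an integer coprime to $m$ with no prime factor below $x^\delta$.
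\end{enumerate}
\end{main*}

\begin{cor}\label{cor}
Put $\varepsilon=(1-\theta)/(448g^2)$. There is an integer $k$, depending only on $G$ and $K$, with the following property. Suppose that one of the conditions (LSP$_\varepsilon$), (RSP$_\varepsilon$), (CSP$_\varepsilon$) holds for almost all of those $\p$ for which $\ord_\p P$ has at most $k$ prime factors, counted with multiplicity. Then $Q$ depends on $P$.
\end{cor}

This contains the Main Theorem of \cite{Two}. All three error terms are optimal up to the value of $\varepsilon$, because for $\varepsilon>g$ the conditions hold for every pair of points (Remark~\ref{sharp}). We do not determine the best $\varepsilon$ or the best $k$.

In Section~\ref{finite} we show that, for given points, finitely many primes suffice. If $G$ is an abelian variety and $h$ is the logarithmic height of $(P,Q)$, it is enough to check that $\ord_\p Q$ divides $\ord_\p P$ for $\N\p$ up to a fixed power of $\log h$. For general $G$ a fixed power of $h$ is enough. These bounds are optimal up to the exponent.

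The Main Theorem comes from a Linnik-type statement, Theorem~\ref{prescribe}, which prescribes the $\ell$-parts of $(R\bmod\p)$ simultaneously for all $\ell<\N\p^\delta$. For a fixed $\ell$, and without a bound on $\p$, the closest results are those of Pink \cite{Pink} and Perucca \cite{Pres,Red}. The use of Kummer theory follows them and \cite{CS,Larsen}. Sieving group orders by means of the Chebotarev theorem goes back to Miri and Murty \cite{MM}; see David and Wu \cite{DW} for elliptic curves under a zero-free half-plane. We need no large-image hypothesis, because we run the sieve on each coset of Serre's group of homotheties and then average.

The papers \cite{Liu,QRH,Artin} are preprints from 2026. The half-plane enters only through Lemma~\ref{cheb}, and Proposition~\ref{classical} gives an unbounded, smaller error term without it.

\section{Preliminaries}

A connected algebraic subgroup of $G$ is the product of an abelian subvariety of $A$ and a subtorus of $T$ \cite[Proposition 5]{Pres}. The integer $n_R$ divides a number depending only on $G$ and $K$ \cite[Proposition 1]{Two}. The group of components of $G_R$ is generated by the class of $R$. Since the identity component $G_R^0$ is divisible, the component $R+G_R^0$ contains a torsion point of order exactly $n_R$.

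\begin{lem}\label{torsion}
Suppose that $Q$ does not depend on $P$. Let $R=(P,Q)$ and $H=(G^2)_R$. There is $m_0\geq1$ such that, for every $m\geq1$, the component $R+H^0$ contains a point $(t_P,t_Q)$ killed by $mm_0$, where $t_P$ has order $n_P$ and the order of $t_Q$ is a multiple of $m$.
\end{lem}
\textit{Proof.}
The first projection $\pi:H\to G_P$ maps $H^0$ onto $G_P^0$. Suppose that its kernel $N$ is finite. Then there is a $K$-homomorphism $\psi:G_P^0\to H^0$ with $\psi\circ\pi=[c_1]$ on $H^0$ and $c_1\neq0$. By complete reducibility up to isogeny for abelian varieties and for tori, there is a $K$-homomorphism $\chi:G\to G_P^0$ restricting to $[c_2]$ on $G_P^0$, with $c_2\neq0$. The second coordinate of $\psi\chi(n_RP)$ is $c_1c_2n_RQ$, so $Q$ depends on $P$, a contradiction.

Hence $N^0\neq0$, and $N^0$ has points of every order. As $N^0$ is divisible, $\pi$ maps the torsion of $H^0$ onto that of $G_P^0$. So $R+H^0$ contains a torsion point $t_0$ such that $\pi(t_0)$ has order $n_P$. Let $m_0$ be the order of $t_0$ and take $(t_P,t_Q)=t_0+y$, where $y\in N^0$ has order $mm_0$. Then $t_P=\pi(t_0)$, and $m_0t_Q$ has order $m$.
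\hfill$\square$\medskip

Let $H$ be the product of an abelian variety and a split torus over a number field $F$, and let $\Gamma_F=\Gal(\bar F/F)$. Write $\T=\varprojlim H[n]=\prod_\ell\T_\ell$ for the Tate module and $\rho:\Gamma_F\to\GL(\T)$ for the Galois action. We identify the torsion subgroup of $H(\bar F)$ with $(\T\otimes\Q)/\T$.

For $R\in H(F)$ choose compatible division points $R/n$ and put $\xi_R(\sigma)=(\sigma(R/n)-R/n)_n\in\T$. Then $(\xi_R,\rho)$ is a homomorphism from $\Gamma_F$ to $\T\rtimes\GL(\T)$. Its reduction modulo $n$ cuts out the field $F_n=F(H[n],R/n)$.

\begin{thm}[Ribet \cite{Ribet}, Bertrand {\cite[Theorem 1]{Bertrand}}]\label{kummer}
If $\Z R$ is Zariski dense in $H$, then $\xi_R(\ker\rho)$ is an open subgroup of $\T$.
\end{thm}

\begin{thm}[Serre, see {\cite[Th\'eor\`eme 3]{Wint}}]\label{serre}
There is $e\geq1$ such that $\rho(\Gamma_F)$ contains, for every $u\in\hat\Z^\times$, the automorphism $\gamma(u)$ which is multiplication by $u^e$ on the abelian part of $\T$ and by $u^{2e}$ on the toric part.
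\end{thm}

Serre's theorem concerns the abelian part. The action on the toric part is then determined by the Weil pairing. If the abelian part is zero, the statement only says that the cyclotomic character has open image.

The next formula is well known; compare \cite{Pink}.

\begin{lem}\label{frob}
Let $\q\nmid\ell$ be a prime of $F$ where $H$ and $R$ have good reduction. Let $\sigma$ be a Frobenius element at a place $\mathfrak Q$ of $\bar F$ over $\q$. Then $\rho(\sigma)-1$ is invertible on $\T_\ell\otimes\Q$, and the $\ell$-primary part of $(R\bmod\mathfrak Q)$ is the reduction of the class of
$$(\rho(\sigma)-1)^{-1}\xi_R(\sigma)\quad\text{in }(\T_\ell\otimes\Q)/\T_\ell.$$
In particular this part is zero if $\ell\nmid\det(\rho(\sigma)-1)$.
\end{lem}
\textit{Proof.}
Reduction is bijective on $H[\ell^\infty]$, and $\sigma$ acts there as the Frobenius of the residue field. It has finitely many fixed points, which gives the invertibility. Let $y_j$ be the $\ell$-primary part of the reduction of $R/\ell^j$. The sequence $y=(y_j)_{j\geq0}$ is an element of $\T_\ell\otimes\Q$ whose class modulo $\T_\ell$ is $y_0$. Taking $\ell$-primary parts in the definition of $\xi_R(\sigma)$ gives $(\rho(\sigma)-1)y=\xi_R(\sigma)$.
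\hfill$\square$\medskip

Write $D_L$ for the absolute value of the discriminant of $L$. If $L/F$ is Galois and unramified outside the primes above a set $\mathcal P$ of prime numbers, then by \cite[Proposition 5]{Serre}
\begin{equation}\label{disc}
\log D_L\ll_F[L:F]\Big(1+\log[L:F]+\sum_{p\in\mathcal P}\log p\Big).
\end{equation}

\begin{thm}[Liu {\cite[Theorem 17.1]{Liu}}]\label{liu}
There is an absolute constant $\theta<1$ such that, for every number field, no Hecke $L$-function of finite order has a zero with $\operatorname{Re}s>\theta$.
\end{thm}

Fix a smooth function $\Phi\geq0$, supported in $[1,2]$ and with integral $1$. The following lemma is proved by the method of Lagarias and Odlyzko \cite{LO}.

\begin{lem}\label{cheb}
Let $L/F$ be a finite Galois extension, and let $\mathcal C\subseteq\Gal(L/F)$ be stable under conjugation. For $x\geq2$ we have
$$\sum_\q\Phi(\N\q/x)\log\N\q=\frac{|\mathcal C|}{[L:F]}\,x+O_F\big(x^\theta(1+\log D_L)\big),$$
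where $\q$ runs over the primes of $F$ of degree one which are unramified in $L$ and have Frobenius in $\mathcal C$.
\end{lem}
\textit{Proof.}
The indicator function of the conjugacy class $[\tau]$ is
$$\frac{|[\tau]|}{[L:F]}\sum_\chi\overline{\chi(\tau)}\,\Ind\chi,$$
where $\chi$ runs over the characters of $\langle\tau\rangle$. The $L$-function of $\Ind\chi$ is a Hecke $L$-function of the fixed field of $\tau$. Call $d_\chi$ its degree over $\Q$ and $q_\chi$ its conductor, discriminant included. Then $\sum d_\chi=[L:\Q]$ and $\prod q_\chi=D_L$.

This function has $O(\log q_\chi+d_\chi\log(|y|+2))$ non-trivial zeros with imaginary part in $[y,y+1]$, and the Mellin transform of $\Phi$ decays rapidly. So the explicit formula \cite[Chapter 5]{IK} and Theorem~\ref{liu} show that its von Mangoldt sum with weight $\Phi(\cdot/x)$ equals
$$1_{\chi=1}\,x+O\big(x^\theta(\log q_\chi+d_\chi)\big),$$
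with an absolute constant. Sum over $\chi$ and over the classes in $\mathcal C$, and use Minkowski's bound $[L:\Q]\ll1+\log D_L$. We get the stated formula for a sum over all prime powers of $F$, with coefficients in $[0,1]$. Higher powers and primes of degree at least two contribute $O_F(\sqrt x)$. Ramified primes contribute $O(\log D_L)$.
\hfill$\square$\medskip

Finally, we state the fundamental lemma of the sieve \cite[Lemma 6.8]{FI}, combined with Mertens' estimate. It matters to us that the weights do not depend on $\nu$.

\begin{lem}\label{sieve}
For every $\kappa_0\geq1$ there are $\beta\geq1$ and $c_0>0$ with the following property. For every $z\geq2$ there are weights $\lambda_d\in[-1,1]$, supported on squarefree integers $d\leq z^\beta$ composed of primes below $z$, such that:
\begin{enumerate}
\item[(i)] if $N$ is composed of primes below $z$, then $\sum_{d\mid N}\lambda_d\leq1_{N=1}$;
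\item[(ii)] $\sum_d\lambda_d\nu(d)\geq c_0(\log z)^{-\kappa_0}$ for every multiplicative function $\nu$ which satisfies $0\leq\nu(\ell)\leq\min\{1/2,\kappa_0/(\ell-1)\}$ at all primes $\ell$.
\end{enumerate}
\end{lem}

\section{The proof of the Main Theorem}

\begin{thm}\label{prescribe}
Put $a_1=56g^2/(1-\theta)$. There are $\delta,\kappa>0$, depending only on $G$ and $K$, such that for every $R\in G(K)$ there is $C>1$ with the following property. Let $t\in R+G_R^0(\bar K)$ be a torsion point killed by $m\geq1$, and let $x\geq Cm^{a_1}$. Then at least $x/(Cm^{a_1}(\log x)^\kappa)$ primes $\p$ of degree one with $x\leq\N\p\leq2x$ lie under a place $\mathfrak P$ of $\bar K$ for which the order of $(R-t\bmod\mathfrak P)$ is coprime to $m$ and has no prime factor below $x^\delta$.
\end{thm}
\textit{Proof.}
Let $K_0$ be the splitting field of $T$. Let $e$ be given by Theorem~\ref{serre} for $G$ over $K_0$, and put
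$$\kappa_0=2eg,\qquad E=7g^2,\qquad\eta=1-\theta.$$
Implied constants may depend on $R$, but not on $t$, $m$ or $x$. Let $H=G_R^0$. If $H=0$ then $t=R$ and the prime ideal theorem suffices, so assume $H\neq0$.

\medskip\noindent\emph{First step: we make the Kummer map surjective.}
Fix a torsion point $t_0\in R+H$, of order $m_0$. The point $R_0=R-t_0$ generates a Zariski dense subgroup of $H$. By Theorem~\ref{kummer} over $K_0(t_0)$, the group $\xi_{R_0}(\ker\rho)$ contains $b\T$ for some $b\geq1$. Put $R_1=R_0/b$, with division points $R_1/n=R_0/(bn)$, and let $F=K_0(t_0,R_1)$.

An element $\sigma\in\ker\rho$ with $\xi_{R_0}(\sigma)=bv$ fixes $R_1$ and satisfies $\xi_{R_1}(\sigma)=v$. Hence, writing $\xi=\xi_{R_1}$, the image of $\Gamma_F$ under $(\xi,\rho)$ is
$$\mathcal G=\T\rtimes\rho(\Gamma_F).$$
We use the letters $\xi$ and $\rho$ also for the two coordinates on $\mathcal G$. The rank of $\T$ is at most $2g$, so the fields $F_j=F(H[j],R_1/j)$ have degree at most $j^{6g^2}$ over $F$. They are unramified outside $j$ and a fixed finite set. By \eqref{disc},
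\begin{equation}\label{fields}
[F_j:F]\leq j^E,\qquad1+\log D_{F_j}\ll j^E.
\end{equation}

The automorphisms $\gamma(u)$ of the Tate module of $G$ preserve $\T$, and $\Gamma_F$ is open in $\Gamma_{K_0}$. So there is $w\geq1$ such that $\gamma(u)\in\rho(\Gamma_F)$ whenever $u\equiv1\pmod w$. We take $w$ divisible by $4e$ and by all primes up to $2\kappa_0+1$. Set
$$n=bm_0wm,\qquad M=2en^2.$$
These two integers have the same prime factors. Choose $t_1\in H[n]$ with $bt_1=t-t_0$. Since $R-t=b(R_1-t_1)$, it suffices to find places where the order of $R_1-t_1$ is coprime to $n$ and to all primes below $x^\delta$.

\medskip\noindent\emph{Second step: the primes dividing $n$.}
Let $u_0\in\hat\Z^\times$ have component $1+n$ at the primes dividing $n$, and $1$ elsewhere. Put $\gamma_0=\gamma(u_0)\in\rho(\Gamma_F)$. Let $\ell\mid n$. Since $4\mid n$, we have $v_\ell((1+n)^i-1)=v_\ell(in)$ for all $i\geq1$. Therefore
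$$2en\,\T_\ell\subseteq(\gamma_0-1)\T_\ell\subseteq n\T_\ell.$$
Lift $t_1$ to $\tilde t\in n^{-1}\T$. Then $\sigma_0=((\gamma_0-1)\tilde t,\gamma_0)$ belongs to $\mathcal G$.

Suppose that $\sigma\in\mathcal G$ is congruent to $\sigma_0$ modulo $M$, and write $\rho(\sigma)=\gamma_0+MY$ with $Y\in\End\T$. On $\T_\ell$ we have
$$\rho(\sigma)-1=(\gamma_0-1)\big(1+M(\gamma_0-1)^{-1}Y\big),$$
and the second factor is congruent to $1$ modulo $n$. So $(\rho(\sigma)-1)\T_\ell=(\gamma_0-1)\T_\ell$. Moreover, the $\ell$-component of
$$\xi(\sigma)-(\rho(\sigma)-1)\tilde t=\big(\xi(\sigma)-\xi(\sigma_0)\big)-MY\tilde t$$
lies in $2en\,\T_\ell$, hence in $(\rho(\sigma)-1)\T_\ell$.

Let $\mathcal C\subseteq\mathcal G$ be the preimage of the conjugacy class of $\sigma_0$ in $\Gal(F_M/F)$. Let $\q\nmid n$ be a prime of $F$ of good reduction with Frobenius in $\mathcal C$. For a suitable place $\mathfrak Q$ over $\q$, the Frobenius is congruent to $\sigma_0$ modulo $M$. By Lemma~\ref{frob}, the reductions of $R_1$ and $t_1$ then have the same $\ell$-primary part for every $\ell\mid n$. Thus the order of $(R_1-t_1\bmod\mathfrak Q)$ is coprime to $n$.

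\medskip\noindent\emph{Third step: the densities at the other primes.}
Let $\mu$ be the Haar probability measure on $\mathcal G$. By \eqref{fields}, $\mu(\mathcal C)\geq M^{-E}$. For $d$ squarefree and coprime to $n$, let $\mathcal C_d$ be the set of $\sigma\in\mathcal C$ such that $d\mid\det(\rho(\sigma)-1)$. It is the preimage of a subset of $\Gal(F_{Md}/F)$ stable under conjugation.

Let $U=\prod_{\ell\nmid n}\Z_\ell^\times\subseteq\hat\Z^\times$. For $u\in U$, the element $(0,\gamma(u))$ lies in $\mathcal G$ and is trivial modulo $M$. Right multiplication by it preserves $\mu$ and $\mathcal C$. Averaging over $U$, we obtain
\begin{equation}\label{average}
\mu(\mathcal C_d)=\int_{\mathcal C}\nu_\sigma(d)\,d\mu(\sigma),
\end{equation}
where $\nu_\sigma(d)=\prod_{\ell\mid d}\nu_\sigma(\ell)$ and
$$\nu_\sigma(\ell)=\frac{\#\{u\in\mathbb F_\ell^\times:\det(\rho(\sigma)\gamma(u)-1)=0\text{ in }\mathbb F_\ell\}}{\ell-1}.$$
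The determinant is a polynomial in $u$ of degree at most $2e\dim H\leq\kappa_0$, with constant term $\pm1$. Since $\ell\nmid w$, we get $\nu_\sigma(\ell)\leq\kappa_0/(\ell-1)\leq1/2$. Put $\nu_\sigma(\ell)=0$ for $\ell\mid n$. Then every $\nu_\sigma$ satisfies the hypothesis of Lemma~\ref{sieve}(ii).

\medskip\noindent\emph{Fourth step: the sieve.}
With $\beta$ as in Lemma~\ref{sieve}, put
$$\delta=\frac{\eta}{4\beta(E+1)},\qquad z=x^\delta,\qquad D=z^\beta,$$
so that $D^{E+1}=x^{\eta/4}$. We have $a_1=8E/\eta$ and $M\ll m^2$. So, if $C$ is large, the hypothesis $x\geq Cm^{a_1}$ gives
$$M^{2E}\leq x^{\eta/2}.$$
In particular $MD<x$. For $C$ large, every prime $\q$ of $F$ of degree one with $\N\q\geq x$ therefore has good reduction and is unramified in $F_{Md}$ for all $d\leq D$.

Give $\q$ the weight $\Phi(\N\q/x)\log\N\q$. Let $\mathcal S$ be the total weight of the primes of degree one whose Frobenius $\sigma$ lies in $\mathcal C$ and satisfies $\ell\nmid\det(\rho(\sigma)-1)$ for all $\ell<z$ with $\ell\nmid n$. By Lemma~\ref{sieve}(i), Lemma~\ref{cheb} and \eqref{fields},
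$$\mathcal S\geq x\sum_{(d,n)=1}\lambda_d\,\mu(\mathcal C_d)-O\big(x^\theta M^ED^{E+1}\big).$$
The error term is $O(M^{-E}x^{1-\eta/4})$. By \eqref{average} and Lemma~\ref{sieve}(ii),
$$\sum_{(d,n)=1}\lambda_d\,\mu(\mathcal C_d)=\int_{\mathcal C}\sum_d\lambda_d\nu_\sigma(d)\,d\mu(\sigma)\geq c_0M^{-E}(\log z)^{-\kappa_0}.$$
Hence $\mathcal S\gg m^{-2E}x(\log x)^{-\kappa_0}$ if $C$ is large. So there are $\gg m^{-2E}x(\log x)^{-\kappa_0-1}$ such primes $\q$ with $x\leq\N\q\leq2x$.

\medskip\noindent\emph{Fifth step: conclusion.}
For each of these primes choose $\mathfrak Q$ as in the second step. The order of $(R_1-t_1\bmod\mathfrak Q)$ is coprime to $n$. Let $\ell<z$ with $\ell\nmid n$. The $\ell$-primary part of $t_1$ is zero, and so is that of $(R_1\bmod\mathfrak Q)$, by Lemma~\ref{frob}. Hence this order has no prime factor below $z$.

The prime of $K$ under $\q$ has degree one and the same norm, and it lies under at most $[F:K]$ primes $\q$. The theorem follows with $\kappa=\kappa_0+1$. Both $\delta$ and $\kappa$ depend only on $e$ and $g$.
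\hfill$\square$\medskip

\noindent\textit{Proof of the Main Theorem.}
If (A) holds, then $\ord_\p Q$ divides $c\cdot\ord_\p P$ for almost all $\p$. Then (B) would give $m\mid cn_P$ for every $m$, which is absurd.

Suppose that (A) fails. Given $m$, take $t=(t_P,t_Q)$ as in Lemma~\ref{torsion}. Apply Theorem~\ref{prescribe} to the group $G^2$, of dimension $2g$, with the point $(P,Q)$ and the integer $mm_0$. The resulting primes have residue characteristic greater than $mm_0$, so reduction preserves the orders of $t_P$ and $t_Q$. The reductions of $P-t_P$ and $Q-t_Q$ have order coprime to $mm_0$. Hence $m$ divides $\ord_\p Q$, and
$$\ord_\p P=n_P\cdot\ord(P-t_P\bmod\mathfrak P).$$
The last factor has no prime divisor below $x^\delta$. Absorbing $m_0^a$ into $C$, we obtain (B).
\hfill$\square$

\section{On the error terms}

For almost all $\p$, the number of points of $G$ over the residue field is at most
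\begin{equation}\label{weil}
(\sqrt{\N\p}+1)^{2g}.
\end{equation}

\noindent\textit{Proof of Corollary~\ref{cor}.}
Suppose that $Q$ does not depend on $P$. For every $m$ choose a prime $\p$ as in (B), with $x=Cm^a$. As $m$ tends to infinity, so does $\N\p$. By \eqref{weil}, for large $m$ the integer $(\ord_\p P)/n_P$ has at most $2g/\delta$ prime factors. Since $n_P$ is bounded in terms of $G$ and $K$, the integer $\ord_\p P$ has at most $k$ prime factors, with $k$ as in the statement. Since $\varepsilon=1/(2a)$, we have
$$\varepsilon\log\N\p=\tfrac12\log m+O(1).$$

Take $m=\ell^j$. Then $v_\ell(\ord_\p Q)\geq j$ and $v_\ell(\ord_\p P)=v_\ell(n_P)$. So (LSP$_\varepsilon$) fails for all large $j$.

Take $m=\ell$ for a large $\ell\in S$. Then $\ell>\N\p^\varepsilon$, and $\ell$ divides $\ord_\p Q$ but not $\ord_\p P$. So (RSP$_\varepsilon$) fails.

Take for $m$ the product of the first $j$ primes. Then $\omega(\ord_\p Q)\geq j\sim\log m/\log\log m$, whereas the right-hand side of (CSP$_\varepsilon$) is at most $k+(\frac12+o(1))j$. So (CSP$_\varepsilon$) fails for all large $j$.
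\hfill$\square$

\begin{rem}\label{sharp}
Let $\varepsilon>g$. By \eqref{weil} and the bound $\omega(n)\leq(1+o(1))\log n/\log\log n$, all three conditions hold for almost all $\p$, whatever $P$ and $Q$ are. So in each case an error of order $o(\log\N\p)$, $\N\p^{o(1)}$ or $o(\log\N\p/\log\log\N\p)$ is harmless, and $o$ cannot be replaced by $O$ unless $G(K)$ is a torsion group.
\end{rem}

\begin{exa}
For $\mathbb G_m$ over $\Q$ we get the following form of Erd\H os's problem, with an absolute constant $k$. Let $u,v>1$ be integers. Suppose that every prime factor of $u^n-1$ divides $v^n-1$ whenever $n$ has at most $k$ prime factors. Then $u$ and $v$ are multiplicatively dependent. To see this, apply the hypothesis with $n=\ord_pu$ and use Corollary~\ref{cor}.
\end{exa}

The next statement does not use Theorem~\ref{liu}.

\begin{prop}\label{classical}
Suppose that $Q$ does not depend on $P$. For every $m\geq1$ there is a prime $\p$ with $\log\N\p\ll m^{50g^2}$ such that $m$ divides $\ord_\p Q$ and $(\ord_\p P)/n_P$ is an integer coprime to $m$. Consequently (LSP) implies dependence even with an additive error $\log\log\N\p/(100g^2\log\ell)$.
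\end{prop}
\textit{Proof.}
Take $t$ as in Lemma~\ref{torsion}, and carry out the first two steps of the proof of Theorem~\ref{prescribe} for $G^2$. Fix $\alpha\in F$ having valuation one at the primes of bad reduction, at the primes over $2$ and at the primes ramified over $\Q$. All these primes, and all primes dividing $n$, ramify in $L=F_M(\zeta_n,\sqrt\alpha)$.

We have $[L:F]\ll m^{48g^2+1}$, so $\log D_L\ll m^{50g^2}$ by \eqref{disc}. By \cite[Theorem 1.1]{LMO}, every conjugacy class of $\Gal(L/F)$ is the Frobenius class of an unramified prime $\q$ with $\log\N\q\ll1+\log D_L$. Choose a class lying over that of $\sigma_0$, and conclude as in the proof of the Main Theorem. For the last assertion take $m=\ell^j$.
\hfill$\square$

\section{The support problem with finitely many primes}\label{finite}

Fix a N\'eron--Tate height $\hat h$ on $A$, attached to a symmetric ample line bundle, and an isomorphism $T\simeq\mathbb G_m^r$ over the splitting field. Given $P$ and $Q$, let $h_T$ be the sum of the logarithmic Weil heights of their toric coordinates. Let $h$ be the sum of $h_T$ and the heights $\hat h$ of their abelian components. Fix a finite set $\Sigma$ of primes of $K$ containing those of bad reduction for $G$.

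\begin{thm}\label{effective}
There is a constant $C$, independent of $P$ and $Q$, with the following property. If $Q$ does not depend on $P$, there is a prime $\p\notin\Sigma$, where $P$ and $Q$ have good reduction, such that some prime number divides $\ord_\p Q$ but not $\ord_\p P$, and
$$\N\p\leq C\Big((1+h_T)\big(\log(2+h)\big)^{25g^2}\Big)^{1/(1-\theta)}.$$
\end{thm}
\textit{Proof.}
Implied constants are now independent of $P$ and $Q$. Dependence descends from a finite Galois extension \cite[Lemma 2]{Two}, so we may assume that $T$ is split. Let $e$ be as in Theorem~\ref{serre}.

By the theorems of Faltings and Zarhin \cite{Zarhin}, there is $\ell_0\geq2e+1$ such that for $\ell>\ell_0$ the Galois module $A[\ell]$ is semisimple and all its endomorphisms come from $\End_KA$. For such an $\ell$, choose $u$ with $u^{2e}\not\equiv1\pmod\ell$. Then $\gamma(u)$ acts on $A[\ell]$ and $T[\ell]$ by distinct scalars, both different from $1$. Hence $G[\ell]$ is also semisimple, and its endomorphisms come from $\End_KG$. The element $\gamma(u)$ is central, so Sah's lemma gives
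\begin{equation}\label{sah}
H^1\big(\Gal(K(G[\ell^2])/K),V\big)=0\quad\text{for every quotient $V$ of }G[\ell]^2.
\end{equation}

\noindent\emph{First step: there is a prime $\ell>\ell_0$ with $\ell\ll\log(2+h)$ and $Q\notin\End_KG\cdot P+\ell G(K)$.}
The sum of $\sqrt{\hat h}$ and the Weil heights of the toric coordinates defines a norm on $G(K)\otimes\mathbb R$. By Northcott's theorem it is bounded below on non-torsion points. Apply a fixed $\Z$-basis of $\End_KG$ to $P$, and select among the images a basis $v_1,\dots,v_j$ of $(\End_KG\cdot P)\otimes\Q$. The points $v_1,\dots,v_j,Q$ are linearly independent and have norm $O(1+h)$.

Let $\Delta$ be the index of their span in its saturation in $G(K)/G(K)_{\rm tors}$. The $\Delta$ points of the saturation in a fundamental parallelepiped lie in a ball of radius $O(1+h)$, and their mutual distances are bounded below. Comparing volumes gives $\Delta\ll(1+h)^{j+1}$. By Chebyshev's estimate there is a prime $\ell>\ell_0$ with $\ell\nmid\Delta$ and $\ell\ll\log(2+h)$. If $Q=\phi(P)+\ell X$, then $X$ lies in the saturation and its coordinate along $Q$ is $1/\ell$. This is impossible because $\ell\nmid\Delta$.

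\medskip\noindent\emph{Second step: the choice of a Frobenius class.}
Let $\Gamma'$ be the absolute Galois group of $K(G[\ell^2])$. Let $\bar\xi:\Gamma_K\to G[\ell]^2$ be the cocycle $(\xi_P,\xi_Q)$ modulo $\ell$. Then $W=\bar\xi(\Gamma')$ is a Galois submodule of $G[\ell]^2$.

We claim that $W$ contains an element $(0,y)$ with $y\neq0$. Otherwise $W$ is the graph of an equivariant map defined on a submodule of $G[\ell]$, and this map is induced by some $\phi\in\End_KG$. The Kummer class of $Q-\phi(P)$ in $H^1(K,G[\ell])$ then vanishes on $\Gamma'$, so it is zero by \eqref{sah}. Thus $Q-\phi(P)\in\ell G(K)$, contrary to the first step.

Choose $\tau\in\Gamma_K$ acting on $\T_\ell$ as $\gamma(1+\ell)$. By \eqref{sah}, the cocycle $\bar\xi$ modulo $W$ is a coboundary. Since $\tau$ acts trivially on $G[\ell]$, it follows that $\bar\xi(\tau)\in W$. After multiplying $\tau$ by an element of $\Gamma'$, we may assume that $\bar\xi(\tau)=(0,y)$.

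Let $L=K(G[\ell^2],P/\ell,Q/\ell)$, and suppose that a Frobenius element $\sigma$ at a good prime $\p\nmid\ell$ agrees with $\tau$ on $L$. As $\ell\nmid2e$, we have $(\rho(\sigma)-1)\T_\ell=\ell\T_\ell$. By Lemma~\ref{frob}, $\ell$ divides $\ord_\p Q$ and does not divide $\ord_\p P$.

\medskip\noindent\emph{Third step: the size of $\p$.}
We must avoid $\Sigma$, the primes over $\ell$, and the primes where a toric coordinate of $P$ or $Q$ is not a unit. The sum of $\log\N\p$ over these is $O(\log\ell+h_T)$, and $L/K$ is unramified elsewhere. We have $[L:K]\leq\ell^{12g^2}$, so \eqref{disc} gives $1+\log D_L\ll\ell^{13g^2}(1+h_T)$. By Lemma~\ref{cheb}, the remaining primes with Frobenius conjugate to $\tau$ have total weight at least
$$\ell^{-12g^2}x-O\big(x^\theta\ell^{13g^2}(1+h_T)\big).$$
This is positive when $x^{1-\theta}$ is a large constant times $\ell^{25g^2}(1+h_T)$.
\hfill$\square$

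\begin{rem}
Only the exponents in Theorem~\ref{effective} can be improved. Let $G$ be an abelian variety with a rational point $Q_0$ of infinite order. Take $P=0$ and $Q=NQ_0$, where $N$ is the product of the integers $\ord_\p Q_0$ for $\p\notin\Sigma$ with $\N\p\leq y$. Then $\log h\ll y$, and both orders equal $1$ at all these primes. For $\mathbb G_m$ over $\Q$, the points $P=1$ and $Q=1+\prod_{p\leq y}p$ behave in the same way, with $h\ll y$.
\end{rem}

\end{document}
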